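# A short proof that compact Clifford–Klein forms are never solvable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G/H$ be a non-compact homogeneous space of reductive type, with $G$ semisimple. Bocheński and Tralle proved that $G/H$ has no compact solvable Clifford–Klein form if a certain cohomology group of $\mathfrak g$ vanishes, or if $G$ and $H$ have equal rank. We prove the same conclusion with neither hypothesis, using only the basic structure theory of $G$, an averaging argument and Stokes' theorem.

## 1. Introduction

Let $G$ be a connected linear semisimple Lie group and $H$ a closed subgroup such that $G/H$ is of reductive type. Thus there is a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, with maximal compact subgroup $K$, such that
$$H=(H\cap K)\exp(\mathfrak p_H),\qquad \mathfrak p_H=\mathfrak h\cap\mathfrak p. \tag{1}$$
A *compact Clifford–Klein form* is a quotient $\Gamma\backslash G/H$, where the discrete subgroup $\Gamma\subset G$ acts freely, properly and cocompactly on $G/H$. It is called *solvable* if $\Gamma$ is solvable.

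### Previous results

Assume that $G/H$ is non-compact. Benoist [B] proved that $\Gamma$ cannot be nilpotent. Bocheński and Tralle [BT1] proved that $\Gamma$ cannot be solvable when $H$ is the semisimple part of a Levi subgroup. For general $H$ they proved the following.

**Theorem A** ([BT2, Theorem 1]). *If $G/H$ is non-compact and admits a compact solvable Clifford–Klein form, then*

1. *$H^n(\mathfrak g,\mathbb R)\neq0$ for $n=\dim\mathfrak k+\dim\mathfrak p_H$, and*
2. *$\operatorname{rank}G>\operatorname{rank}H$.*

Using classification tables, they deduced that non-compact symmetric and 3-symmetric spaces of absolutely simple groups have no compact solvable forms, apart from a list of possible exceptions [BT2, Theorems 2 and 3]. See also [BT3] for the 3-symmetric case.

Later work gives stronger conclusions for particular classes of spaces. Kassel and Tholozan [KT] show that $\Gamma$ is word hyperbolic when the real ranks of $G$ and $H$ differ by one. Kassel, Morita and Tholozan [KMT] rule out all compact forms for many spaces, including some of the exceptions in [BT2].

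### What is new

**Theorem B.** *If $G/H$ is non-compact and $\Gamma\backslash G/H$ is a compact Clifford–Klein form, then $\Gamma$ is not amenable. In particular, $\Gamma$ is not solvable.*

Theorem A says that there is no compact solvable form when one of its two conditions fails. Theorem B says that there is none in any case, so it contains Theorem A in full. It also gives Theorems 2 and 3 of [BT2] with no exceptions and no classification. I know of no earlier statement of Theorem B, and of no proof of Theorem A other than that of Bocheński and Tralle.

Their proof treats the two conditions by separate arguments. It relies on:

- Witte's existence theorem for syndetic hulls;
- the existence of a torsion-free cocompact lattice in $H$;
- Kobayashi's formula for the cohomological dimension of $\Gamma$;
- the Oh–Witte cocompactness criterion;
- the Hirzebruch–Kobayashi–Ono proportionality principle;
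- the Gauss–Bonnet–Chern theorem, and the non-vanishing of the Euler characteristic of compact homogeneous spaces of equal rank.

The proof below uses none of these. We pull the volume form of $G/H$ back to $G/(H\cap K)$ and find a primitive invariant under the Iwasawa subgroup $AN$. If $\Gamma$ is amenable, averaging gives a $\Gamma$-invariant primitive, and this contradicts Stokes' theorem.

### Sources of the ideas

Obstructing compact forms by the cohomology class of the volume form goes back to Kobayashi–Ono [KO] and Benoist–Labourie [BL]. The pull-back to $G/(H\cap K)$ is used by Morita [Mor] and Tholozan [Th].

For $L=K$, Lemma 1 below is the de Rham version of a known fact: the continuous cohomology of $G$ in positive degree restricts to zero on a minimal parabolic subgroup. Our two steps, reducing to $A$ and then using the Weyl group, follow the pattern of Monod's proof of that fact [Mon, §3]; see also Wienhard [W]. One could combine this special case with Tholozan's volume formula [Th], whose proof uses a spectral sequence and Thom's realization theorem. We avoid these by keeping the compact fibre $K/L$ and observing that the Weyl group acts trivially on its cohomology. No result of these papers is used in the proof.

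## 2. Textbook facts

Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ and a system of positive restricted roots. Let $\mathfrak n$ be the sum of the positive root spaces, and let $S=AN$ be the corresponding closed subgroup, with Lie algebra $\mathfrak s=\mathfrak a\oplus\mathfrak n$. We use the following facts.

**(F1)** $K$ is compact and connected, and multiplication $S\times K\to G$ is a diffeomorphism [Kn, Theorems 6.31 and 6.46].

**(F2)** The restricted roots span $\mathfrak a^*$. For each root $\alpha$, the orthogonal reflection of $\mathfrak a$ in $\ker\alpha$ equals $\operatorname{Ad}(w)|_{\mathfrak a}$ for some $w\in K$ normalizing $\mathfrak a$ [Kn, §VI.5].

**(F3)** An amenable group acting by homeomorphisms on a compact manifold preserves a probability measure, and solvable groups are amenable [Z, §4.1]. For a solvable group, the measure comes from applying the Markov–Kakutani fixed point theorem along the derived series.

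**(F4)** A smooth fibre bundle whose fibre is diffeomorphic to a Euclidean space has a smooth section [St, §§6.7 and 12.2].

## 3. The proof

**Lemma 1.** *Let $L\subset K$ be a closed subgroup, and let $\omega$ be a closed $G$-invariant form on $G/L$ of degree $m>\dim K/L$. Then $\omega=d\eta$ for some $S$-invariant form $\eta$.*

*Proof.* Put $F=K/L$. By (F1), the map $(s,y)\mapsto s\cdot y$ identifies $S\times F$ with $G/L$. The $S$-invariant forms therefore make up the complex
$$C=\Lambda\mathfrak s^*\otimes\Omega(F),$$
where $\Lambda\mathfrak s^*$ denotes the left-invariant forms on $S$. We must show that $\omega$ is exact in $C$.

Take a basis of $\mathfrak s$ consisting of vectors in $\mathfrak a$ and root vectors in $\mathfrak n$. Denote the dual 1-forms by $\xi_i$ and $\zeta_j$ respectively, and let $\alpha_j$ be the positive root belonging to $\zeta_j$.

*Step 1: removing $\mathfrak n$.* Choose $Z\in\mathfrak a$ with $\alpha_j(Z)>0$ for all $j$. Regard $Z$ as a left-invariant vector field on $S$, and hence as an $S$-invariant vector field on $S\times F$. The contraction $\iota_Z$ and the Lie derivative $\mathcal L_Z=d\iota_Z+\iota_Zd$ preserve $C$, and
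$$\mathcal L_Z\xi_i=0,\qquad \mathcal L_Z\zeta_j=-\alpha_j(Z)\,\zeta_j,\qquad \mathcal L_Z|_{\Omega(F)}=0 .$$
So $C$ is a finite direct sum of eigenspaces $C_\lambda$ of $\mathcal L_Z$. The eigenspace
$$C_0=\Lambda\mathfrak a^*\otimes\Omega(F)$$
is spanned by the monomials containing no $\zeta_j$.

Write $\omega=\sum_\lambda\omega_\lambda$ with $\omega_\lambda\in C_\lambda$. Since $d$ commutes with $\mathcal L_Z$, each $\omega_\lambda$ is closed. Hence
$$\omega_\lambda=d\big(\lambda^{-1}\iota_Z\omega_\lambda\big)\qquad\text{for }\lambda\ne0 .$$
It remains to show that $\omega_0$ is exact in $C_0$.

*Step 2: removing $\mathfrak a$.* The $\xi_i$ are closed, because $[\mathfrak s,\mathfrak s]\subset\mathfrak n$. So the cohomology of $C_0$ is $\Lambda\mathfrak a^*\otimes H^*(F)$. In terms of a homogeneous basis $(c_i)$ of $H^*(F)$, write
$$[\omega_0]=\sum_i\varphi_i\otimes c_i,\qquad \varphi_i\in\Lambda^{m-\deg c_i}\,\mathfrak a^* .$$
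Every $\varphi_i$ has positive degree, since $m>\dim F$.

Restriction to $A\times F$ identifies $C_0$ with the complex of $A$-invariant forms on $A\times F$. The $\zeta_j$ restrict to zero, so $\omega_0$ corresponds to $\omega|_{A\times F}$. An element $w\in K$ normalizing $\mathfrak a$ preserves the submanifold $A\times F\subset G/L$, on which it acts by
$$w\cdot(a,y)=(waw^{-1},\,wy).$$
It fixes $\omega_0$, because $\omega$ is $G$-invariant. It acts trivially on $H^*(F)$, because $K$ is connected. By (F2), each $\varphi=\varphi_i$ is therefore invariant under all root reflections.

Let $\alpha$ be a root and $v\in\mathfrak a$ a non-zero vector orthogonal to $\ker\alpha$. For $u_2,u_3,\ldots\in\ker\alpha$, invariance under the reflection gives
$$\varphi(v,u_2,u_3,\dots)=-\varphi(v,u_2,u_3,\dots).$$
Since $\varphi$ is alternating and $\mathfrak a=\mathbb Rv\oplus\ker\alpha$, it follows that $\iota_v\varphi=0$. These vectors $v$ span $\mathfrak a$ by (F2), so $\varphi=0$. Thus $[\omega_0]=0$. ∎

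**Lemma 2.** *In the situation of Lemma 1, $\omega$ has a $\Gamma$-invariant primitive for every amenable subgroup $\Gamma\subset G$.*

*Proof.* Let $\eta$ be given by Lemma 1. For $x=gS\in G/S$ put $\eta_x=g_*\eta$. This is well defined and depends smoothly on $x$. It satisfies $d\eta_x=\omega$ and $\gamma_*\eta_x=\eta_{\gamma x}$ for $\gamma\in\Gamma$.

The manifold $G/S$ is compact by (F1), so it carries a $\Gamma$-invariant probability measure $\mu$ by (F3). The form
$$\bar\eta=\int_{G/S}\eta_x\,d\mu(x)$$
is $\Gamma$-invariant. Differentiation under the integral shows that it is smooth and that $d\bar\eta=\omega$. ∎

**Proof of Theorem B.** By (1), $H$ has finitely many components. Replacing $H$ by its identity component preserves (1) and replaces $M=\Gamma\backslash G/H$ by a finite cover. So we may assume that $H$ is connected.

The Killing form is non-degenerate on $\mathfrak h=(\mathfrak h\cap\mathfrak k)\oplus\mathfrak p_H$, hence on $\mathfrak h^\perp\cong\mathfrak g/\mathfrak h$. The connected group $H$ therefore acts on $\mathfrak g/\mathfrak h$ with determinant one. So $G/H$ has a $G$-invariant volume form $\nu$, which descends to the closed manifold $M$ and orients it.

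Put $L=H\cap K$, and let $\pi:G/L\to G/H$ be the projection. The orbit $K/L$ is a compact submanifold of the connected non-compact manifold $G/H$. It cannot be open, so
$$\dim K/L<\dim G/H .$$
Thus $\omega=\pi^*\nu$ satisfies the hypotheses of Lemma 1.

Suppose that $\Gamma$ is amenable. By Lemma 2, $\pi^*\nu=d\bar\eta$ for a form $\bar\eta$ on $\Gamma\backslash G/L$. By (1), the bundle $\pi:\Gamma\backslash G/L\to M$ has fibre $H/L\cong\mathfrak p_H$. It therefore has a smooth section $\sigma$, by (F4). Stokes' theorem now gives
$$0<\int_M\nu=\int_M\sigma^*\pi^*\nu=\int_Md(\sigma^*\bar\eta)=0,$$
a contradiction. This proves Theorem B, and with it Theorem A. ∎

## 4. An extension

This section is not needed for Theorems A and B. Lemma 2 does not require $\Gamma$ to be discrete, and reductivity of $H$ served only to provide $\nu$ and a Euclidean fibre. The same argument therefore gives more.

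**Theorem C.** *Let $G$ be a connected linear semisimple Lie group, and let $H$ be any closed connected unimodular subgroup with $G/H$ non-compact. Then no closed manifold locally modelled on $(G,G/H)$ has amenable holonomy group.*

*Proof.* Choose maximal compact subgroups $L\subset H$ and $K\subset G$ with $L\subset K$. Then $L=H\cap K$, and $H/L$ is diffeomorphic to a Euclidean space by the Cartan–Iwasawa–Malcev theorem [Ho, Ch. XV, Theorem 3.1]. Since $G$ and $H$ are connected and unimodular, $G/H$ has an invariant volume form $\nu$. As before, $\dim K/L<\dim G/H$.

Let $M$ be a closed manifold with developing map $D:\widetilde M\to G/H$ and amenable holonomy group $\Gamma$. Lemma 2 gives a $\Gamma$-invariant form $\bar\eta$ on $G/L$ with $d\bar\eta=\pi^*\nu$.

The pull-back under $D$ of the bundle $\pi:G/L\to G/H$ descends to a bundle over $M$ with fibre $H/L$. By (F4) this bundle has a section, that is, an equivariant smooth map $f:\widetilde M\to G/L$ with $\pi\circ f=D$. The identity $D^*\nu=d(f^*\bar\eta)$ descends to $M$. So $M$ has an exact volume form, which contradicts Stokes' theorem. ∎
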